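# Polynomially many candidate vertices suffice for Fréchet simplification and clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Huang gave an approximation algorithm that finds a curve with at most $\ell$ vertices within prescribed Fréchet distances of $n$ given curves in $\mathbb R^d$. We give a short, elementary proof of their theorem, with a better running time. We show that the vertices of any solution can be rounded to an explicit point set of polynomial size, so it suffices to try all $\ell$-tuples from this set. The same rounding result strengthens their two applications, curve simplification and $(k,\ell)$-median clustering.

## 1. Introduction

All curves are polygonal curves in $\mathbb R^d$, and $d_F$ is the continuous Fréchet distance. Vertices may repeat, so "$\ell$ vertices" and "at most $\ell$ vertices" are interchangeable. Input curves have $m$ vertices, and $\ell\le m$. We assume $0<\varepsilon\le 1/2$ without loss of generality. Running times are for the real RAM with square roots.

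### Previous results

Cheng and Huang [CH23] proved Theorem 1 below with running time $\tilde O\big(n^{O(\ell)}m^{O(\ell^2)}(d\ell/\varepsilon)^{O(d\ell)}\big)$. Their proof enumerates four-component configurations subject to a system of constraints. For each configuration it propagates feasible segments forward through auxiliary polytopes and then extracts a curve backward. A further argument reduces the number of relevant input curves to $5\ell$.

Their later paper [CH24] simplifies one curve exactly in time $O(\ell m)^{O(d\ell)}$. Applied to $n$ curves, that method solves the problem of Theorem 1 exactly in time $(nm)^{O(d\ell)}$. It relies on general algorithms of real algebraic geometry. It also puts $d$ in the exponent of $n$ and $m$, so it does not give the bound of [CH23]. Bhattacharya, Rasheed and Roy [BRR] give an exact algorithm for the center problem with $\ell=2$.

Let $\kappa(\tau,\delta)$ be the fewest vertices of a curve within distance $\delta$ of $\tau$. In the plane, an optimal curve can be found in polynomial time [GHMS]. In general dimension, the best guarantees I know that take polynomial time for fixed $d,\alpha,\varepsilon$ are these:

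| Vertices | Error | Time | Source |
|---|---|---|---|
| $2\kappa-2$ | $(1+\varepsilon)\delta$ | linear in $m$ | [CHJ], improving [K+] |
| $(1+\alpha)\kappa$ | $(1+\varepsilon)\delta$ | $\tilde O\big(m^{O(1/\alpha)}(d/(\alpha\varepsilon))^{O(d/\alpha)}\big)$ | [CH23] |
| $(1+\alpha)\kappa$ | $\delta$ | $O(m/\alpha)^{O(d/\alpha)}$ | [CH24] |

Given a set $T$ of $n$ curves, the $(k,\ell)$-median problem asks for $k$ curves $\sigma_j$ with $\ell$ vertices each that minimize $\sum_{\tau\in T}\min_j d_F(\sigma_j,\tau)$. Buchin, Driemel and Rohde [BDR] obtained a $(1+\varepsilon)$-approximation whose centers have $2\ell-2$ vertices. Cheng and Huang [CH23] achieved $\ell$ vertices, with failure probability $\mu$, in time
$$\tilde O\big(n\,m^{O(k\ell^2)}\mu^{-O(k\ell)}(dk\ell/\varepsilon)^{O((dk\ell/\varepsilon)\log(1/\mu))}\big).$$

### Results

We prove all three theorems of [CH23], each in a stronger form. The first is their main theorem.

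**Theorem 1.** *Let $\tau_1,\dots,\tau_n$ be curves, let $\delta_1,\dots,\delta_n>0$, and put $\delta_{\max}=\max_i\delta_i$. A deterministic algorithm with running time $(nm)^{O(\ell)}(d/\varepsilon)^{O(d\ell)}$ returns either null or a curve $\sigma$ with at most $\ell$ vertices such that $d_F(\sigma,\tau_i)\le\delta_i+\varepsilon\delta_{\max}$ for all $i$. If it returns null, then no curve $\sigma$ with at most $\ell$ vertices satisfies $d_F(\sigma,\tau_i)\le\delta_i$ for all $i$.*

**Theorem 2.** *Given $\tau$ and $\delta>0$, a curve with at most $\kappa(\tau,\delta)$ vertices within distance $(1+\varepsilon)\delta$ of $\tau$ can be computed in time $m^{O(1)}(d/\varepsilon)^{O(d)}$.*

**Theorem 3.** *A $(1+\varepsilon)$-approximate $(k,\ell)$-median can be computed with probability at least $1-\mu$ in time $n\,(km)^{O(k\ell)}(d/\varepsilon)^{O(dk\ell)}\log(2/\mu)$.*

Theorem 2 removes the factor $1+\alpha$ from the bicriteria result of [CH23]. To my knowledge, this is new for $d\ge3$. All three theorems come from the following new rounding result.

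**Proposition 4.** *Given a set $V$ of $N\ge 1$ points and parameters $\ell,\delta,\varepsilon$, one can compute a point set $W=W(V,\ell,\delta,\varepsilon)$, with size and construction time $(N\ell)^{O(1)}(d/\varepsilon)^{O(d)}$, that has the following property. For every curve $\sigma$ with $\ell$ vertices there is a curve $\sigma'$ with $\ell$ vertices, all in $W$, such that*
$$d_F(\sigma',\tau)\le d_F(\sigma,\tau)+\varepsilon\delta$$
*for every curve $\tau$ that has its vertices in $V$ and satisfies $d_F(\sigma,\tau)\le\delta$.*

**Proof of Theorem 1.** Let $V$ be the set of input vertices and let $W=W(V,\ell,\delta_{\max},\varepsilon)$. For each $\sigma\in W^\ell$, test whether $d_F(\sigma,\tau_i)\le\delta_i+\varepsilon\delta_{\max}$ for all $i$. This takes $O(dnm\ell)$ time per curve with the Alt–Godau decision procedure [AG]. Return a curve that passes, or null if none does. By Proposition 4, some curve passes whenever an exact solution exists. ∎

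Sections 2 and 3 prove Proposition 4, and so complete the proof of the main theorem. They use only the triangle inequality, the existence of an optimal monotone matching, and *linear interpolation*:
$$d_F\big((x_1,\dots,x_j),(y_1,\dots,y_j)\big)\le\max_i|x_i-y_i|.$$
Sections 4 and 5 prove Theorems 2 and 3. Constants and exponents are not optimized.

## 2. The candidate set

Rescale so that $\delta=1/2$, and put $K=\lceil 80\ell/\varepsilon\rceil$. We use four definitions.

- The set $E$ of *directions* consists of $\pm(1,0,\dots,0)$ and the unit vectors $(y-x)/|y-x|$ for distinct $x,y\in V$.
- The *critical lengths* are $1$, the numbers $|x-y|$ for distinct $x,y\in V$, and the numbers $1/|e-e'|$ for distinct $e,e'\in E$.
- The *marks* are the numbers $jr/K^4$, where $r$ is a critical length and $j\in\{0,1,\dots,K^7\}$.
- The *landmarks* are the points $x+Be$, where $x\in V$, $e\in E$ and $B$ is a mark.

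Each landmark is determined by $j$ and at most seven points of $V$, so there are $O(N^7K^7)$ landmarks. Every point of $V$ is a landmark. Let
$$W=\Big\{\lambda+z:\ \lambda\text{ a landmark},\ z\in \tfrac{\varepsilon}{4\sqrt d}\,\mathbb Z^d\cap[-9,9]^d\Big\}.$$
This set has the claimed size and construction time. Call a point *good* if it is within distance $9$ of a landmark, and *bad* otherwise.

**Lemma 5.** *Let $\mathcal T$ be a nonempty family of curves with vertices in $V$, and suppose $d_F(\sigma,\tau)\le1$ for all $\tau\in\mathcal T$. If $\sigma$ has a bad vertex, then there is a curve $\sigma'$ with no more vertices and fewer bad vertices such that $d_F(\sigma',\tau)\le d_F(\sigma,\tau)+20/K$ for all $\tau\in\mathcal T$.*

**Proof of Proposition 4.** Let $\mathcal T$ be the family of curves $\tau$ in the statement. We may assume it is nonempty. Apply Lemma 5 until all vertices are good. This takes at most $\ell$ steps, so each distance grows by at most $20\ell/K\le\varepsilon/4$. In particular, all distances stay below $1$, as the lemma requires. Now move each vertex by at most $\varepsilon/4$ to a point of $W$. The total increase is at most $\varepsilon/2=\varepsilon\delta$. ∎

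## 3. Proof of Lemma 5

The idea is that $\sigma$ is nearly straight away from $V$. A vertex at distance $b$ from $V$ turns by an angle $O(1/b)$, so sliding it by $b/K$ causes error only $O(1/K)$. This reaches a mark if $b$ is comparable to a critical length. If $b$ is far from every critical length, we show that the vertex can be moved much farther.

Say that a modification of $\sigma$ has *error at most $\eta$* if it increases $d_F(\sigma,\tau)$ by at most $\eta$ for every $\tau\in\mathcal T$.

### Gaps

An *anchor* is a position on $\sigma$ within distance $1$ of $V$. Anchors are good, and both ends of $\sigma$ are anchors. A *gap* is the closure of a maximal subcurve without anchors.

In an optimal matching with $\tau\in\mathcal T$, no interior point of a gap is matched to a vertex of $\tau$. So each gap is matched to part of a single edge of $\tau$. This gives three facts.

**(A)** *Replacing a subcurve of a gap by its chord has no error.*

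Indeed, the subcurve is matched to a segment of $\tau$, and linear interpolation matches the chord to the same segment. This shortcutting argument is standard [AHMW, BDR].

**(B)** *Each gap has a direction $e\in E$ such that every straight piece of the gap, of length $s>0$ and unit direction $f$, satisfies $|f-e|\le4/s$.*

Fix $\tau\in\mathcal T$ and let $e$ be the direction of the edge matched to the gap. Then $|sf-s'e|\le2$ for some $s'\ge0$. Hence $|s-s'|\le2$, and so $s|f-e|\le4$.

**(C)** *Every edge of $\sigma$, of length $s>0$ and unit direction $f$, satisfies $|f-e|\le12/s$ for some $e\in E$.*

Cut the edge at its first and last anchors, if it has any. Some piece has length at least $s/3$. If that piece lies in a gap, apply (B). Otherwise it joins two anchors, so its vector is within $2$ of $y-x$ for some $x,y\in V$, and the calculation in (B) applies.

As in [CH23], we first replace every gap that has two or more interior vertices by its chord. Each replacement has no error, removes at least two vertices, and adds at most two, both good. We may therefore assume that **every gap has at most one interior vertex**. Applying (B) to the at most two straight pieces of a gap gives:

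**(D)** *If a gap with direction $e$ starts within $1$ of $x\in V$, then its point at arclength $B$ is within $9$ of $x+Be$. In particular, this point is good if $B$ is a mark.*

### Sliding a vertex

Let $w$ be a bad vertex. It is the interior vertex of a gap $(q,w,p)$. Reversing all curves if necessary, assume $|qw|\le|wp|$. Let $e$ be the direction of this gap, and choose $x\in V$ with $|x-q|\le1$. Let $u$ be the vertex before $w$, so that $q$ lies on the edge $uw$. Put
$$a=|uq|,\qquad b=|qw|.$$
Since $w$ is bad, $b>8$. Let $f_0$ and $f_+$ be the unit directions of $uw$ and $wp$. By (B),
$$|f_0-e|\le 4/b\qquad\text{and}\qquad\theta:=|f_0-f_+|\le 8/b.$$

**(S)** *Moving $w$ a distance $s\le|wp|$ toward $p$ has error at most $\theta\min(a,s)$. Moving $w$ to $q$ has error at most $\theta b$.*

For the first claim, let $w'=w+sf_+$. By (A), shortcutting from $q$ to $w'$ has no error. It remains to replace $(u,q,w')$ by $uw'$. The segment $uw'$ contains the point
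$$u+\frac{a}{a+b+s}(w'-u)=q+\frac{as}{a+b+s}(f_+-f_0),$$
which is within $\theta\min(a,s)$ of $q$. Linear interpolation gives the claim. The second claim is the same calculation on the reversed curve, with $s=b$.

### Making $w$ good

**Case 1: some critical length $r$ lies in $[b/K^3,\,K^3b]$.** Round $b$ up to a multiple $B$ of $r/K^4$. Then $B\le K^3r$, so $B$ is a mark, and $B-b\le b/K$. Move $w$ a distance $B-b$ toward $p$. It becomes good by (D), and the error is at most $8/K$ by (S).

**Case 2: $a\le b/K$.** Move $w$ to the anchor $p$. By (S), the error is at most $\theta a\le8/K$.

Assume from now on that neither case applies. Since $1$ is a critical length and $b>8$, we have $b>K^3$. Let $\rho$ be the least critical length that is at least $b/K^3$, or $\infty$ if there is none. Then $\rho>K^3b$. The absence of critical lengths in $[b/K^3,\rho)$ has two consequences.

**(i)** *If $e'\in E$ and $|e-e'|\le K^3/b$, then $|e-e'|\le1/\rho$.* This holds because $1/|e-e'|$ is critical when $e'\ne e$.

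**(ii)** *If a gap, or a straight piece joining two anchors, has length at least $b/K^2$, then it has length at least $\rho-10$.* Its length is within $10$ of the distance between two points of $V$; for a gap, this follows from (D). That distance is at least $b/K^2-10>b/K^3$, so it is at least $\rho$.

Applying (ii) to $(q,w,p)$ shows that $\rho$ is finite and that $|wp|\ge\rho-10-b\ge\rho/2$. By (B),
$$|f_+-e|\le8/\rho.$$

**Case 3: $a\ge Kb$.** By (C), some $e'\in E$ satisfies $|f_0-e'|\le12/(Kb)$. Then $|e-e'|\le5/b$, so $|e-e'|\le1/\rho$ by (i). Therefore
$$\theta\le\frac{12}{Kb}+\frac1\rho+\frac8\rho\le\frac{13}{Kb}.$$
Move $w$ to the anchor $q$. By (S), the error is at most $13/K$.

**Case 4: $b/K<a<Kb$.** We show that the edges before and after $uw$ are long and almost parallel. We then slide $u$ and $w$ outward along them, nearly preserving the ratio $a:b$.

Let $q'$ be the first anchor on $uw$, and put $D=|q'q|$. Since $D\le a<\rho-10$, (ii) gives $D<b/K^2$. So $u$ is not an anchor. It is the interior vertex of a gap $(o,u,q')$, and $|uq'|=a-D\ge 4a/5>b/K^2$. By (ii),
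$$|ou|\ge\rho-10-Kb\ge\rho/2.$$
Let $e'$ be the direction of this gap and $f_-$ the unit direction of $ou$. By (B),
$$|f_0-e'|\le5/a\qquad\text{and}\qquad|f_--e'|\le8/\rho.$$
Thus $|e-e'|\le(5K+4)/b$, so $|e-e'|\le1/\rho$ by (i). Hence $|f_--e|\le9/\rho$.

Put $B=\rho/K^2$ and $t=B/b>1$. Round $ta$ up to a multiple $A$ of $\rho/K^4$. Then
$$a\le A\le\rho/K\qquad\text{and}\qquad 0\le A/t-a\le b/K^2,$$
and both $A$ and $B$ are marks. Taking $q$ as the origin, move $u$ and $w$ to
$$u'=-af_0-(A-a)f_-\ \in ou,\qquad w'=bf_0+(B-b)f_+\ \in wp.$$
The point $w'$ is good by (D). The point $u'$ is good because $|u'+Ae'|\le5+8/K$, so $u'$ is within $7$ of the landmark $x-Ae'$.

By (A), shortcutting from $u'$ to $q'$ and from $q$ to $w'$ has no error. It remains to replace $(u',q',q,w')$ by $u'w'$. Let $g=e+(f_0-e)/t$. Expanding gives
$$\begin{aligned}
|u'+Ag|&=|(A-a)(e-f_-)+(A/t-a)(f_0-e)|&&\le 9/K+4/K^2,\\
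|q'+Dg|&=D(1-1/t)\,|f_0-e|&&\le 4/K^2,\\
|w'-Bg|&=(B-b)\,|f_+-e|&&\le 8/K^2.
\end{aligned}$$
The points $-Ag,\,-Dg,\,0,\,Bg$ lie in this order on a segment. By linear interpolation, both $(u',q',q,w')$ and $u'w'$ are within Fréchet distance $10/K$ of that segment. So the error is at most $20/K$.

In every case $w$ becomes good, no vertex is added, and no bad vertex is created. This proves Lemma 5, and with it Proposition 4 and Theorem 1. ∎

## 4. Proof of Theorem 2

Let $V$ be the vertex set of $\tau$, and put $W=W(V,m,\delta,\varepsilon)$ and $\delta'=(1+\varepsilon)\delta$. We have $\kappa(\tau,\delta)\le m$, and the proof of Proposition 4 never increases the number of vertices. So some curve with at most $\kappa(\tau,\delta)$ vertices, all in $W$, is within $\delta'$ of $\tau$. We find one by a dynamic program in the style of [KLW].

Parametrize $\tau$ by $[1,m]$, with its vertices at the integers. For $w\in W$, let $X_j(w)$ be the set of $t$ such that some curve with $j$ vertices in $W$, ending at $w$, is within $\delta'$ of $\tau[1,t]$. Then $X_1(w)$ consists of those $t$ for which $\tau[1,t]$ lies in the ball of radius $\delta'$ about $w$, and
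$$X_{j+1}(w')=\bigcup_{w\in W}\big\{t':\ d_F(ww',\tau[t,t'])\le\delta'\text{ for some }t\in X_j(w),\ t\le t'\big\}.$$

Balls are convex. So $X_j(w)\cap[i,i+1]$ is either empty or a final subinterval of $\{t\in[i,i+1]:|\tau(t)-w|\le\delta'\}$, and it suffices to store its first point. For each pair $w,w'$, the update is one row of the Alt–Godau reachability computation [AG] and takes $O(dm)$ time.

Stop at the first $j$ for which $m\in X_j(w)$ for some $w$, and recover the curve by backtracking. The total time is $O(dm^2|W|^2)=m^{O(1)}(d/\varepsilon)^{O(d)}$. ∎

## 5. Proof of Theorem 3

Write $\operatorname{cost}(S,c)=\sum_{\tau\in S}d_F(\tau,c)$. A *median* of $S$ is a curve with $\ell$ vertices that minimizes this cost. We use two earlier results, on which [CH23] also relies.

**Fact 6** ([AHMW]; [B+, Section 7.1]). *Given $\tau$, one can compute in polynomial time a curve $\hat\tau$ with $\ell$ vertices such that $d_F(\tau,\hat\tau)\le4\,d_F(\tau,c)$ for every curve $c$ with $\ell$ vertices.*

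For $\ell=1$, any vertex of $\tau$ will do.

**Fact 7** ([BDR, Theorem 7.2 and its running-time analysis]). *Let $\beta>2k$ and $\gamma>1$. Suppose a randomized procedure, given any $T'\subseteq T$, returns a list of curves with $\ell$ vertices in time $t\ge2$. Suppose that for each fixed $S\subseteq T'$ with $|S|\ge|T'|/\beta$, the list contains a $\gamma$-approximate median of $S$ with probability at least $1-1/(2k)$. Then a $\big(1+\frac{4k^2}{\beta-2k}\big)\gamma$-approximate $(k,\ell)$-median of $T$ can be computed with probability at least $1/2$ in time $n(dmt)^{O(k)}$.*

### The procedure

Draw a sequence $Y$ of $s$ independent uniform samples from $T'$, and let $V$ be the set of their vertices. Return the list $C(Y)$ consisting of:

- the curve $\hat y$, for each $y\in Y$;
- all curves with $\ell$ vertices in $W\big(V,\ell,\ d_F(\hat y,z)/\varepsilon^2,\ \varepsilon^3\big)$, for each $y,z\in Y$ with $d_F(\hat y,z)>0$.

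Each landmark depends on at most seven points of $V$. So each member of $C(Y)$ already belongs to $C(Y')$ for some subsequence $Y'$ of length $h=7\ell+2$. Such a list $C(Y')$ has at most $Q=m^{O(\ell)}(d/\varepsilon)^{O(d\ell)}$ members. Choose an even $s=\operatorname{poly}(\beta,d,\ell,1/\varepsilon,\log m)$ such that
$$s^hQ\,(1-\varepsilon/\beta)^{s-h}\le\tfrac16\qquad\text{and}\qquad\big(1-\tfrac1{8\beta}\big)^{s/2}\le\tfrac16 .$$

**Lemma 8.** *For each fixed $S\subseteq T'$ with $|S|\ge|T'|/\beta$, the list $C(Y)$ contains a $(1+44\varepsilon)$-approximate median of $S$ with probability at least $1/2$.*

**Proof.** Let $c^*$ be a median of $S$, and put $\Delta=\operatorname{cost}(S,c^*)/|S|$.

*Finding the scale.* This step follows an idea in [BDR]. At least half of $S$ is within $2\Delta$ of $c^*$. So, except with probability $1/6$, the first half of $Y$ contains such a curve $y\in S$. By Fact 6, $D:=d_F(\hat y,c^*)\le10\Delta$. If $D\le4\varepsilon\Delta$, then $\hat y$ is a $(1+4\varepsilon)$-approximate median. Assume therefore that $D>4\varepsilon\Delta$, which implies $\Delta>0$.

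More than a quarter of $S$ is farther than $\varepsilon\Delta$ from $\hat y$. Otherwise, replacing $c^*$ by $\hat y$ would save more than $D/2$ per curve on three quarters of $S$ and lose at most $D$ per curve on the rest, contradicting optimality. Also, at most an eighth of $S$ is farther than $8\Delta$ from $c^*$.

Hence at least an eighth of the curves $z\in S$ satisfy $\varepsilon\Delta\le d_F(\hat y,z)\le18\Delta$. Except with probability $1/6$, the second half of $Y$ contains such a $z$. The procedure then uses a scale $\delta\in[\Delta/\varepsilon,\ 18\Delta/\varepsilon^2]$.

*From the sample to $S$.* Say that a curve $c$ *hurts* $\tau\in S$ if
$$d_F(\tau,c^*)\le\Delta/\varepsilon\qquad\text{and}\qquad d_F(\tau,c)>d_F(\tau,c^*)+18\varepsilon\Delta.$$
Proposition 4, applied to $c^*$ at scale $\delta$ with accuracy $\varepsilon^3$, gives a curve $c\in C(Y)$ that hurts no sampled curve.

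We now use the sample compression argument of [LW]. Fix $h$ positions of $Y$ and condition on the subsequence $Y'$ at these positions. A member of $C(Y')$ that hurts more than $\varepsilon|S|$ curves hurts none of the other samples with probability at most $(1-\varepsilon/\beta)^{s-h}$. Take a union bound over the at most $s^h$ choices of positions and the at most $Q$ members. Except with probability $1/6$, every member of $C(Y)$ that hurts no sampled curve hurts at most $\varepsilon|S|$ curves of $S$. In particular, this holds for $c$.

*The cost.* Since $c$ does not hurt $y$,
$$d_F(c,c^*)\le d_F(c,y)+d_F(y,c^*)\le 4\Delta+18\varepsilon\Delta\le13\Delta.$$
At most $2\varepsilon|S|$ curves of $S$ are hurt by $c$ or are farther than $\Delta/\varepsilon$ from $c^*$. Replacing $c^*$ by $c$ adds at most $13\Delta$ for each of these, and at most $18\varepsilon\Delta$ for every other curve. Thus $\operatorname{cost}(S,c)\le(1+44\varepsilon)\Delta|S|$. The three failure probabilities sum to at most $1/2$. ∎

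### Completing the proof

Take the union of $\lceil\log_2(2k)\rceil$ independent lists, and apply Fact 7 with $\beta=2k+4k^2/\varepsilon$. The procedure takes time $t=(km)^{O(\ell)}(d/\varepsilon)^{O(d\ell)}$, and the approximation factor is $(1+\varepsilon)(1+44\varepsilon)$. Rescale $\varepsilon$ by a constant, repeat the whole algorithm $\lceil\log_2(1/\mu)\rceil$ times, and return the cheapest solution. This proves Theorem 3. ∎

## References

- **[AG]** H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.* 5, 1995.
- **[AHMW]** P. K. Agarwal, S. Har-Peled, N. H. Mustafa and Y. Wang. Near-linear time approximation algorithms for curve simplification. *Algorithmica* 42, 2005.
- **[B+]** K. Buchin, A. Driemel, J. Gudmundsson, M. Horton, I. Kostitsyna, M. Löffler and M. Struijs. Approximating $(k,\ell)$-center clustering for curves. SODA 2019. arXiv:1805.01547.
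- **[BDR]** M. Buchin, A. Driemel and D. Rohde. Approximating $(k,\ell)$-median clustering for polygonal curves. SODA 2021. arXiv:2009.01488.
- **[BRR]** S. Bhattacharya, S. Rasheed and S. Roy. Polynomial-time algorithm for exact $(1,2)$-center problem under continuous Fréchet distance. arXiv:2609.39292, 2026.
- **[CH23]** S.-W. Cheng and H. Huang. Curve simplification and clustering under Fréchet distance. SODA 2023. arXiv:2207.07809.
- **[CH24]** S.-W. Cheng and H. Huang. Solving Fréchet distance problems by algebraic geometric methods. SODA 2024. arXiv:2308.14569.
- **[CHJ]** S.-W. Cheng, H. Huang and L. Jiang. Simplification of trajectory streams. arXiv:2503.23025, 2025.
- **[GHMS]** L. J. Guibas, J. Hershberger, J. S. B. Mitchell and J. Snoeyink. Approximating polygons and subdivisions with minimum-link paths. *Int. J. Comput. Geom. Appl.* 3, 1993.
- **[K+]** M. van de Kerkhof, I. Kostitsyna, M. Löffler, M. Mirzanezhad and C. Wenk. Global curve simplification. ESA 2019. arXiv:1809.10269.
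- **[KLW]** M. van Kreveld, M. Löffler and L. Wiratma. On optimal polyline simplification using the Hausdorff and Fréchet distance. SoCG 2018.
- **[LW]** N. Littlestone and M. K. Warmuth. Relating data compression and learnability. Manuscript, 1986.
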